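\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pphi}{\bm{\varphi}}
\newcommand{\eps}{\bm{\varepsilon}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Optimal Nodal Bounds for Eigenbases of a Symmetric Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every irreducible symmetric matrix has an open set of orthonormal eigenbases in which each vector, once its zero entries are given signs, splits into at most $k+\ff$ nodal subgraphs. Here $\ff$ is the frustration index and $k$ is the \emph{first} position of the eigenvalue in the spectrum, so multiplicity costs nothing, as in Courant's theorem. We also answer a question of McKenzie and Urschel on simultaneous upper and lower bounds, and prove their conjecture on signed Erd\H{o}s--R\'enyi graphs in a sharp form: with high probability every eigenvector has $\theta n/(2\log n-2\log\log n+O(1))$ nodal domains, for an explicit constant $\theta$.
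\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Courant \cite{Cou}, a Dirichlet eigenfunction whose eigenvalue first appears in position $k$ has at most $k$ nodal domains, whatever the multiplicity of that eigenvalue. On graphs the situation is as good only when the eigenvector has no zero entry. Such an eigenvector has exactly $k$ nodal domains on a tree, by Fiedler's theorem \cite{Fie}, and between $k-\nu$ and $k$ for a generalized Laplacian of a graph with cyclomatic number $\nu$ \cite{DGLS,Ber}. Versions for arbitrary symmetric matrices, in which domains are joined along paths, are due to Mohammadian \cite{Moh}, Ge and Liu \cite{GL}, and Lin \cite{Lin}.

When entries vanish, Urschel \cite{Urs} proposed to assign them signs, so that the domains still partition the vertices. For generalized Laplacians he showed that a positive proportion of each eigenspace then obeys Courant's bound. McKenzie and Urschel \cite[Theorem 1.3]{MU} treated whole orthonormal bases and arbitrary irreducible symmetric matrices. They found a set of eigenbases of positive measure in which the $j$th vector decomposes into at most $j+\ff$ nodal subgraphs, where $\ff$ is the frustration index. They left open whether the lower bound $j-\nu$ can be imposed at the same time.

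Within an eigenvalue occupying positions $k,\dots,k+r-1$, this bound deteriorates from $k+\ff$ to $k+r-1+\ff$. Friedman, Ling, and Saha \cite{FLS} recently halved the loss for generalized Laplacians. Using perturbation theory, they constructed an orthogonal basis whose $(k+i)$th vector has a signing with at most $k+\min\{i,r-1-i\}$ domains. We remove the loss entirely, for every irreducible symmetric matrix and on an open set of bases. We also settle the question about simultaneous bounds.

The second subject of \cite{MU} is the signed Erd\H{o}s--R\'enyi graph. There a fixed bulk eigenvector is shown to have $\Omega(n/\log n)$ and $o(n)$ nodal domains, and it is conjectured that all bulk eigenvectors have $\Theta(n/\log n)$ \cite[Theorem 1.4, Conjecture 1.5]{MU}. We determine the count, with its constant and second-order term, for all eigenvectors at once.

\subsection{Definitions, Notation, and Results}
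Throughout, $M$ is a real symmetric irreducible $n\times n$ matrix, $n\ge2$, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. The \emph{index} of an eigenvalue is its first position in this list. The signed graph $G$ of $M$ has vertex set $[n]$, and an edge $\{i,j\}$ of sign $-\sgn M_{ij}$ whenever $i\neq j$ and $M_{ij}\ne0$. Its cyclomatic number is $\nu$.

A \emph{state} is a vector $\eps\in\{\pm1\}^n$. It \emph{frustrates} the edge $\{i,j\}$ if $M_{ij}\eps(i)\eps(j)>0$, and \emph{satisfies} it otherwise. The frustration index $\ff$ is the least number of edges frustrated by a state. A \emph{signing} of $x\in\R^n$ is a state that agrees with $\sgn x$ at the nonzero entries of $x$.

\begin{definition}[\cite{MU}]
A \emph{nodal subgraph} of a state $\eps$ is a connected induced subgraph with no frustrated edge. The nodal count $\NN(\eps)$ is the least number of nodal subgraphs whose vertex sets partition $[n]$.
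\end{definition}

\begin{definition}
A state is \emph{$k$-admissible} if it frustrates exactly $k-1$ edges of some spanning tree of $G$.
\end{definition}

In Section \ref{sec:classical} we show that the $k$-admissible states are exactly the sign patterns that a non-vanishing eigenvector of a simple $k$th eigenvalue can have on $G$. Let $\mathcal B$ be the manifold of orthonormal bases $(\pphi_1,\dots,\pphi_n)$ with $M\pphi_j=\lambda_j\pphi_j$.

\begin{theorem}\label{thm:basis}
Let $M$ be symmetric and irreducible, and let $k_j\le j$ be the index of $\lambda_j$. There are nonempty open sets $\Phi,\Phi'\subset\mathcal B$ with the following properties.
\begin{enumerate}[\rm(a)]
\item In every basis of $\Phi$, each $\pphi_j$ has a $k_j$-admissible signing $\eps_j$. In particular,
\[ k_j-\nu\le\NN(\eps_j)\le k_j+\ff,\qquad j=1,\dots,n. \]
\item In every basis of $\Phi'$, each $\pphi_j$ has a $j$-admissible signing $\eps_j$. In particular,
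\[ j-\nu\le\NN(\eps_j)\le j+\ff,\qquad j=1,\dots,n. \]
\end{enumerate}
\end{theorem}

The bounds cannot be improved, since they are attained already for simple eigenvalues \cite[Section 2.1]{MU}. On a tree they are equalities. For the Laplacian of a star, the eigenvalue $1$ has index $2$ and multiplicity $n-2$. The bound of \cite{MU} then grows to $n-1$ and that of \cite{FLS} to about $n/2$, while (a) gives $2$ for every vector of the basis. We do not estimate the measure of $\Phi$ or $\Phi'$.

The proof, in Section \ref{sec:basis}, treats one eigenspace at a time. The idea of reading signs from a perturbed matrix appears in \cite{AU,FLS}. The obstacle is that limits of perturbed eigenvectors can have extra zeros, so they need not lie in an open set of good bases. We therefore give each vector its own perturbation, and proceed as follows.
\begin{enumerate}
\item Split the eigenspace into summands with disjoint supports, and show that the pseudoinverse links them.
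\item Give a criterion for admissibility in terms of two explicit quadratic forms.
\item Build a basis of each summand, one dimension at a time.
\item Join the summands by small rotations.
\end{enumerate}

For the random model $G(n,p,q)$, let $A$ be symmetric with zero diagonal and independent entries above it, equal to $1$, $-1$, $0$ with probabilities $p$, $q$, $1-p-q$. As in \cite[Section 4]{MU}, nodal counts refer to $M=-A$. For $M=A$ one applies the result to $-A$, which exchanges $p$ and $q$.

\begin{theorem}\label{thm:random}
Fix $p,q>0$ with $p+q\le1$, and $D>0$. For large $n$, with probability at least $1-n^{-D}$, every signing $\eps$ of every eigenvector of $A$ satisfies
\begin{equation}\label{eq:count}
\NN(\eps)=\frac{\theta n}{2\log n-2\log\log n+O(1)},
\end{equation}
where the implied constant depends only on $p,q,D$, and
\[
\theta=\begin{cases}\log\frac1{1-q}&\text{if $p\ge q$, or if the eigenvalue is the least one of $A$,}\\[2pt]
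\frac12\log\frac1{(1-p)(1-q)}&\text{otherwise.}\end{cases}
\]
\end{theorem}

The order $n/\log n$ turns out to hold for every state, by the method used for the chromatic number of a random graph \cite{Bol,McD}. For $p<q$, however, the constant depends on the proportion of positive entries, which must be controlled for all eigenvectors simultaneously. Huang and Rudelson \cite{HR} showed that a prescribed bulk or edge eigenvector of $G(n,p)$ is balanced, with failure probability $n^{-c}$ for some small $c$. That is too large for a union bound. We prove the following, which includes $G(n,p)$ as the case $q=0$.

\begin{theorem}\label{thm:gauss}
Fix distinct $p,q\in[0,1)$ with $p+q\le1$, and let $g$ be a standard Gaussian. With probability $1-n^{-\omega(1)}$, every unit eigenvector $\pphi$ of $A$, except for those of the eigenvalue of largest modulus, satisfies
\[
\sup_{t\in\R}\Big|\tfrac1n\#\{i:\sqrt n\,\pphi(i)\le t\}-\Pr(g\le t)\Big|\le n^{-1/400}.
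\]
\end{theorem}

Gaussian limits for entries of prescribed eigenvectors are known; see \cite{BHY}, and \cite{BL} for recent quantitative work. Our argument instead excludes all delocalized non-Gaussian approximate eigenvectors at once, in the spirit of the theorem of Backhausz and Szegedy on random regular graphs \cite{BS}. It applies the Lindeberg principle \cite{Cha} to a constrained minimum, as Oymak and Tropp \cite{OT} do for restricted singular values.

\section{Classical Nodal Bounds and Spanning Trees}\label{sec:classical}

The two propositions of this section recast known estimates \cite{Fie,Ber,BD,Moh,MU} in terms of admissible states.

\begin{proposition}\label{prop:simple}
A state $\eps$ is $k$-admissible if and only if some symmetric matrix with signed graph $G$ has a simple $k$th eigenvalue with a non-vanishing eigenvector of sign $\eps$.
\end{proposition}

\begin{proof}
Let $B$ be such a matrix, shifted so that $Bx=0$ with $\sgn x=\eps$. For $\alpha\in\R^n$, with $\circ$ the entrywise product,
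\[
(x\circ\alpha)^TB(x\circ\alpha)=-\sum_{i<j}B_{ij}x(i)x(j)\big(\alpha(i)-\alpha(j)\big)^2 .
\]
Let $\kappa_s$ and $\kappa_f$ count the components of the spanning subgraphs of satisfied and of frustrated edges. If $\alpha$ is constant on each component of the first subgraph, the right side is negative unless $\alpha$ is constant. Hence $\kappa_s-1\le k-1$. Likewise $\kappa_f-1\le n-k$.

Extending maximal forests of these two subgraphs gives spanning trees with $\kappa_s-1\le k-1$ and with $n-\kappa_f\ge k-1$ frustrated edges. Passing from one tree to the other by single edge exchanges, we meet a tree with exactly $k-1$.

Conversely, let $T$ be such a tree. Consider the form $\sum w_{ij}(\eps(i)\psi(i)-\eps(j)\psi(j))^2$, summed over the edges of $G$, where $w_{ij}$ is negative exactly on the frustrated edges and has modulus $1$ on $T$ and $\eta>0$ elsewhere. Its matrix has signed graph $G$. For small $\eta$ it has kernel $\R\eps$ and $k-1$ negative eigenvalues.
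\end{proof}

\begin{proposition}\label{prop:bounds}
If $\eps$ is $k$-admissible, then $k-\nu\le\NN(\eps)\le k+\ff$.
\end{proposition}

\begin{proof}
A partition into $\NN(\eps)$ nodal subgraphs contains at least $n-\NN(\eps)$ satisfied edges. Of the $n-1+\nu$ edges of $G$, at least $k-1$ are frustrated. This gives the lower bound.

For the upper bound, start with a spanning forest of satisfied edges that has $k$ components. Let $\eps_0$ be a state that frustrates a set $E_0$ of $\ff$ edges. For each edge of $E_0$ in turn, if its ends lie in one component, delete a forest edge on the path between them. At most $k+\ff$ components result, and none contains both ends of an edge of $E_0$. Within a component, the forest edges are satisfied by both states, so $\eps=\pm\eps_0$ there. Thus every edge inside a component is satisfied by $\eps$.
\end{proof}

\section{Orthonormal Eigenbases Satisfying Courant's Bound}\label{sec:basis}

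Fix an eigenvalue of index $k$ and multiplicity $r$, and shift $M$ so that it is zero. Let $\mathcal E=\ker M$. The \emph{support} of a subspace is the union of the supports of its vectors. Let $Y$ be the support of $\mathcal E$, and $Z=[n]\setminus Y$.

We will construct two orthonormal bases of $\mathcal E$ whose vectors have no zero on $Y$. In the first, every vector has a $k$-admissible signing. In the second, the $i$th vector has a $(k+r-i)$-admissible signing. The same signings serve for all nearby bases of $\mathcal E$. Theorem \ref{thm:basis} then follows from Proposition \ref{prop:bounds}, on reversing the order of the second basis and taking the product over all eigenvalues.

\subsection{Part I: Structure of the Eigenspace}
Let $K$ be the pseudoinverse of $M$. Small changes to the diagonal entries indexed by $Z$ do not alter $G$, $\mathcal E$, or $k$.

\begin{claim}\label{claim:K}
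After such a change, the graph on $Y$ formed by the nonzero entries of $K$ is connected, and every $z\in Z$ has $K_{zy}\ne0$ for some $y\in Y$.
\end{claim}

\begin{proof}
Let $P$ be the orthogonal projection onto $\mathcal E$. Then $K=(M+P)^{-1}-P$ is analytic in the diagonal entries $M_{zz}$, $z\in Z$. Since $Pe_z=0$, we have $\partial K_{ij}/\partial M_{zz}=-K_{iz}K_{zj}$.

Join $i$ to $j$ if $K_{ij}$ does not vanish identically. This graph on $[n]$ is connected, because $M$ would be block diagonal if $K$ were. By the formula for the derivative, any two neighbors of a vertex of $Z$ are adjacent. So the interior vertices of a path that lie in $Z$ can be skipped. It remains to choose the diagonal entries so that no $K_{ij}$ vanishes unless it does so identically.
\end{proof}

Call a subspace \emph{connected} if it is not the sum of two nonzero subspaces with disjoint supports. Write $\mathcal E=\mathcal E_1\oplus\dots\oplus\mathcal E_m$, with connected summands having disjoint supports $Y_1,\dots,Y_m$. Let $\Xi_a$ be the orthogonal complement of $\mathcal E_a$ in $\R^{Y_a}$. It is nonzero, as $G$ has no isolated vertex. We write $\mathcal E_{\le b}$, $\Xi_{<b}$, and so on for partial sums.

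Since $K$ annihilates $\mathcal E$, Claim \ref{claim:K} lets us order the summands so that
\begin{equation}\label{eq:linked}
(\xi',\xi)\mapsto\langle\xi',K\xi\rangle\ \text{ is not identically zero on }\ \Xi_{<b}\times\Xi_b,\qquad b=2,\dots,m.
\end{equation}

\subsection{Part II: A Criterion for Admissibility}
Let $F$ be a subspace with support $S$. Let $x\in F$ have no zero on $S$, and let $\xi\perp F$. We call $\xi$ a \emph{multiplier}, and define
\[
Q_{x,\xi}(\psi)=\sum_{y\in S}\frac{\xi(y)}{x(y)}\,\psi(y)^2,\qquad\psi\in F.
\]
The kernel of this form contains $x$. We say that $(x,\xi)$ has \emph{type $t$ on $F$} if the kernel is exactly $\R x$ and the form has $t$ negative squares.

Next let $x=x_1+\dots+x_b$ and $\xi=\xi_1+\dots+\xi_b$, with $x_a\in\mathcal E_a$ and $\xi_a\in\Xi_a$, and put
\[
L_\xi(\alpha)=\sum_{a<a'}\langle\xi_a,K\xi_{a'}\rangle(\alpha_a-\alpha_{a'})^2,\qquad\alpha\in\R^b.
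\]
We say that $(x,\xi)$ has \emph{level $t_0+t_1+\dots+t_b$ on $\mathcal E_{\le b}$} if each $(x_a,\xi_a)$ has type $t_a$ on $\mathcal E_a$, the kernel of $L_\xi$ consists of the constants, and $L_\xi$ has $t_0$ negative squares.

Having a given type or level is an open condition on $(x,\xi)$. Both are unchanged when $x$ is multiplied by a positive number, and when $(x,\xi)$ is replaced by $(-x,-\xi)$. We say that $x$ has a given type or level if it does for some multiplier.

\begin{claim}\label{claim:criterion}
If $x$ has level $t$ on $\mathcal E$, then $x$ has a $(k+t)$-admissible signing.
\end{claim}

\begin{proof}
For $z\in Z$, the restriction of $Ke_z$ to $Y$ is a nonzero element of $\Xi_{\le m}$, by Claim \ref{claim:K}. So we may perturb the multiplier $\xi$ to make $K\xi$ non-vanishing on $Z$. For small $s>0$, the vector $x_s=x-sK\xi$ is then non-vanishing, and $\sgn x_s$ is a signing of $x$.

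Let $D_s$ be diagonal, with entries $s\xi(y)/x_s(y)$ on $Y$ and $0$ on $Z$. As $MK\xi=\xi$, we have $(M+D_s)x_s=0$. The compression of $M+D_s$ to $\mathcal E^\perp$ is invertible, has $k-1$ negative eigenvalues, and has inverse $K+O(s)$. With products and quotients taken entrywise on $Y$, the Schur complement on $\mathcal E$ is the form
\[
s\,Q_{x,\xi}(\psi)+s^2\bigg(\sum_{y\in Y}\frac{\xi(y)(K\xi)(y)}{x(y)^2}\psi(y)^2-\Big\langle\frac{\xi\psi}{x},K\frac{\xi\psi}{x}\Big\rangle\bigg)+O(s^3).
\]
The kernel of $Q_{x,\xi}$ is $X=\operatorname{span}(x_1,\dots,x_m)$. At $\psi=\sum\alpha_ax_a$, the coefficient of $s^2$ is
\[
\sum_a\alpha_a^2\langle\xi_a,K\xi\rangle-\sum_{a,a'}\alpha_a\alpha_{a'}\langle\xi_a,K\xi_{a'}\rangle=L_\xi(\alpha).
\]
Scale a complement of $X$ in $\mathcal E$ by $s^{-1/2}$, and a complement of $\R x$ in $X$ by $s^{-1}$. On their sum, the Schur complement converges to the direct sum of the nondegenerate parts of $Q_{x,\xi}$ and $L_\xi$. It therefore has at least $t$ negative and $r-1-t$ positive squares, and it is singular. Hence $0$ is a simple eigenvalue of $M+D_s$ in position $k+t$, and Proposition \ref{prop:simple} applies.
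\end{proof}

\begin{claim}\label{claim:join}
Let $(u,\xi')$ have level $t'$ on $\mathcal E_{<b}$, and let $(v,\xi)$ have type $t$ on $\mathcal E_b$, with $\xi\in\Xi_b$. Then $u+v$ has level $t'+t$ on $\mathcal E_{\le b}$ if $\langle\xi',K\xi\rangle>0$, and level $t'+t+1$ if $\langle\xi',K\xi\rangle<0$.
\end{claim}

\begin{proof}
Use the multiplier $\xi'+s\xi$ with $s>0$ small. Modulo constants, the kernel of $L_{\xi'}$ on $\R^b$ is spanned by $e_b$. The form $L_{\xi'+s\xi}-L_{\xi'}$ is linear in $s$, and its value at $e_b$ is $s\langle\xi',K\xi\rangle$.
\end{proof}

\subsection{Part III: Bases of a Connected Summand}
Fix a summand $F=\mathcal E_b$, of dimension $d$, and write $\Xi=\Xi_b$. We start from an orthonormal form of the ear decomposition of a connected matroid. For the star, this is the Helmert basis $(1,-1,0,\dots)$, $(1,1,-2,0,\dots),\dots$, up to scaling.

\begin{claim}\label{claim:ears}
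There is an orthonormal basis $h_1,\dots,h_d$ of $F$ with the following properties. Let $F_j=\operatorname{span}(h_1,\dots,h_j)$, with support $S_j$. Then $F_j=F\cap\R^{S_j}$, and for $j\ge2$ the support of $h_j$ meets both $S_{j-1}$ and its complement.
\end{claim}

\begin{proof}
Take $h_1$ of minimal support. Suppose $F_j\neq F$ has been constructed, and let $F'=F\cap F_j^\perp$. Restriction to the complement of $S_j$ is injective on $F'$. Its image, like any subspace, is spanned by its nonzero vectors of minimal support. If the preimages of these all vanished on $S_j$, then $F=F_j\oplus F'$ would not be connected. Let $h_{j+1}$ be a normalized preimage that does not vanish identically on $S_j$. Minimality gives $F_{j+1}=F\cap\R^{S_{j+1}}$.
\end{proof}

For $j\ge2$, let $\beta_j$ be the restriction of $h_j$ to $S_j\setminus S_{j-1}$, extended by zero. Put $\mu_j=\|\beta_j\|^2\in(0,1)$ and $\ell_j(\xi)=\langle\beta_j,\xi\rangle$. The vector $\mu_jh_j-\beta_j$ is orthogonal to $F_j=F\cap\R^{S_j}$, so it agrees on $S_j$ with some $\zeta_j\in\Xi$. Note that
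\begin{equation}\label{eq:negative}
\ell_j(\zeta_j)=\mu_j(\mu_j-1)<0 .
\end{equation}
In particular, $\ell_j$ is a nonzero form on $\Xi$.

\begin{claim}\label{claim:tilt}
Let $j\ge2$, let $(u,\xi)$ have type $t$ on $F_{j-1}$ with $\xi\in\Xi$, and let $\tau\ne0$ be small.
\begin{enumerate}[\rm(i)]
\item If $u'\in F_{j-1}$ is close to $u$, then $(u'+\tau h_j,\xi)$ has type $t$ on $F_j$ when $\tau\ell_j(\xi)>0$, and type $t+1$ when $\tau\ell_j(\xi)<0$.
\item If $t=0$, then $h_j+\tau u$ has type $0$ on $F_j$, with a multiplier in $\Xi$ that tends to $\zeta_j$ as $\tau\to0$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The coordinates in $S_j\setminus S_{j-1}$ contribute $\tau^{-1}\ell_j(\xi)\langle\psi,h_j\rangle^2$ to the form. The others contribute a bounded form, whose restriction to $F_{j-1}$ tends to $Q_{u,\xi}$ as $u'\to u$ and $\tau\to0$. Let $C$ be a complement of $\R u$ in $F_{j-1}$. Then $C\oplus\R h_j$ is a complement of $\R(u'+\tau h_j)$, and the conclusion follows on scaling $h_j$ by $|\tau|^{1/2}$.

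(ii) Use the multiplier $\zeta_j+\tau\eta\xi$, for a constant $\eta>0$. Let $T=S_j\setminus\supp h_j$. As $\tau\to0$, the form converges on $F_{j-1}$ to
\[
\mu_j\sum_{y\notin T}\psi(y)^2+\eta\sum_{y\in T}\frac{\xi(y)}{u(y)}\psi(y)^2 .
\]
Suppose the first sum vanishes and $\psi\neq0$. Then $\psi$ is not a multiple of $u$, because $\supp h_j$ meets $S_{j-1}$. So the second sum, which equals $Q_{u,\xi}(\psi)$, is positive. It follows that the limit is positive definite for small $\eta$. Since $F_{j-1}$ is a complement of $\R(h_j+\tau u)$, the type is $0$.
\end{proof}

The next claim produces the basis, together with an extra vector $c$ along which $F$ will be joined to the earlier summands.

\begin{claim}\label{claim:connected}
Let $\gamma$ be a nonzero linear form on $\Xi$. For each of {\rm(a)} and {\rm(b)} below, there are an orthonormal basis $v_1,\dots,v_d$ of $F$, a unit vector $c\in F$, and multipliers $\xi_1,\dots,\xi_d,\xi_c\in\Xi$, such that $\gamma(\xi_i)>0$ and $\langle c,v_i\rangle>0$ for all $i$, and:
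\begin{enumerate}[\rm(a)]
\item every $(v_i,\xi_i)$ has type $0$, the pair $(c,\xi_c)$ has type $0$, and $\gamma(\xi_c)<0$;
\item $(v_i,\xi_i)$ has type $d-i$, the pair $(c,\xi_c)$ has type $d-1$, and $\gamma(\xi_c)>0$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Choose a point of $\ker\gamma$ at which $\ell_j\neq0$ for every $\ell_j$ that is not a multiple of $\gamma$. Choose $\xi_1$ and $\xi_c$ close to it, with $\gamma(\xi_1)>0>\gamma(\xi_c)$. Then $\ell_j(\xi_1)$ and $\ell_j(\xi_c)$ are nonzero, and they have the same sign unless $\ell_j$ is a multiple of $\gamma$. These two multipliers stay fixed.

We prove the assertion for $F_j$ by induction on $j$, starting with $v_1=c=h_1$. Suppose it holds for $F_{j-1}$. Replacing $h_j$ by $-h_j$ if necessary, assume that $\ell_j(\xi_1)>0$. For small $\tau>0$, rotate $v_1$ and $h_j$ to the normalizations of
\[
v_1+\tau h_j\qquad\text{and}\qquad w=h_j-\tau v_1 .
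\]
By Claim \ref{claim:tilt} both have type $0$, the first with multiplier $\xi_1$ and the second with a multiplier $\zeta$ close to $\zeta_j$. Perturb $\zeta$ so that $\gamma(\zeta)\ne0$, and let $\sigma=\sgn\gamma(\zeta)$. The new basis vector is $v_j=\sigma w/\|w\|$, with $\xi_j=\sigma\zeta$.

We replace $c$ by $c'=c+\rho\tau\langle c,v_1\rangle h_j$, where $v_1$ is the vector before rotation and $\rho\in\{2,\frac12,-1\}$. Then
\[
\langle c',w\rangle=(\rho-1)\tau\langle c,v_1\rangle .
\]
For $(c',\xi_c)$ to have type $0$, we need $\rho\,\ell_j(\xi_c)>0$. For $\langle c',v_j\rangle>0$, we need $\sigma(\rho-1)>0$. There are two cases.
\begin{itemize}
\item If $\ell_j$ is not a multiple of $\gamma$, then $\ell_j(\xi_c)>0$. Take $\rho=2$ if $\sigma=1$, and $\rho=\frac12$ if $\sigma=-1$.
\item Otherwise $\ell_j$ is a positive multiple of $\gamma$. Then $\ell_j(\xi_c)<0$, and $\sigma=-1$ by \eqref{eq:negative}. Take $\rho=-1$.
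\end{itemize}
The inner products of $c'$ with the other basis vectors remain positive, because $\tau$ is small.

Finally, for each $1<i<j$ in turn, perturb $\xi_i$ so that $\ell_j(\xi_i)\ne0$, and rotate $v_i$ and $v_j$ in their plane by a much smaller angle. Choose the direction so that $\langle v_i,h_j\rangle$ acquires the sign of $\ell_j(\xi_i)$. Then $v_i$ has type $0$ on $F_j$ by Claim \ref{claim:tilt}(i), and everything already arranged persists by openness. Normalizing $c'$ completes the step.

(b) Suppose that $v_1,\dots,v_{j-1}$ is an orthonormal basis of $F_{j-1}$ in which $(v_i,\xi_i)$ has type $j-1-i$. We may assume that every $\ell_j(\xi_i)\ne0$. Rotate $v_{j-1}$ and $h_j$ by a small angle, in the direction that gives $v_{j-1}$ type $1$. By Claim \ref{claim:tilt}(ii), the image $v_j$ of $h_j$ has type $0$. Then rotate each remaining $v_i$ with $v_j$ by a much smaller angle, in the direction that raises its type by one.

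This induction gives a basis of $F$ with the required types. Perturbing the multipliers and changing the signs of pairs, we obtain $\gamma(\xi_i)>0$. Let $\xi_c=\xi_1$, and let $c$ be the normalization of $v_1+s\sum_iv_i$ for small $s>0$.
\end{proof}

\subsection{Part IV: Joining the Summands}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
We show by induction on $b$ that $\mathcal E_{\le b}$ has (a) an orthonormal basis whose vectors all have level $0$, and (b) an orthonormal basis whose $i$th vector has level $\dim\mathcal E_{\le b}-i$. For $b=m$, Claim \ref{claim:criterion} then gives the two bases described at the start of the section. The case $b=1$ is contained in Claim \ref{claim:connected}.

Let $u_1,\dots,u_e$ be a basis of $\mathcal E_{<b}$ as in (a) or (b), with multipliers $\xi_1',\dots,\xi_e'$. In either case $u_e$ has level $0$. By \eqref{eq:linked}, we may assume that each form $\gamma_i=\langle\xi_i',K\,\cdot\,\rangle$ is nonzero on $\Xi_b$. Apply the corresponding case of Claim \ref{claim:connected} to $\mathcal E_b$ and $\gamma=\gamma_e$. Then perturb $\xi_1$ so that $\gamma_i(\xi_1)\ne0$ for all $i$.

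Rotate the plane of $u_e$ and $c$ by a small angle $\tau>0$. This maps
\begin{align*}
u_e&\mapsto(\cos\tau)u_e-(\sin\tau)c,\\
v_i&\mapsto(\sin\tau)\langle c,v_i\rangle u_e+\big(v_i-(1-\cos\tau)\langle c,v_i\rangle c\big),
\end{align*}
and fixes $u_1,\dots,u_{e-1}$. Apply Claim \ref{claim:join} to the first image with multipliers $\xi_e'$ and $-\xi_c$. Its level is $0$ in case (a) and $d$ in case (b). Apply it to the image $v_i'$ of $v_i$ with multipliers $\xi_e'$ and $\xi_i$, recalling that $\langle c,v_i\rangle>0$. Its level is $0$ in case (a) and $d-i$ in case (b).

Lastly, for each $i<e$ in turn, rotate $u_i$ to $(\cos\tau_i)u_i+(\sin\tau_i)v_1'$, moving $v_1'$ accordingly. Take $\tau_i$ so small that $v_1'$ keeps its level. The new vector has a component in $\mathcal E_{<b}$ close to $u_i$, and its component in $\mathcal E_b$ is $\sin\tau_i$ times a vector close to $v_1$. Choose the sign of $\tau_i$ so that $\tau_i\gamma_i(\xi_1)$ is positive in case (a) and negative in case (b). By Claim \ref{claim:join}, with multipliers $\xi_i'$ and $(\sgn\tau_i)\xi_1$, the level is $0$ in case (a) and $(e-i)+(d-1)+1=e+d-i$ in case (b). This completes the induction.
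\end{proof}

\section{Nodal Count of Signed Erd\H{o}s--R\'enyi Graphs}\label{sec:random}

Part I computes the nodal count of a state from its imbalance $\beta(\eps)=\frac1n|\sum_i\eps(i)|$. Parts II--IV prove Theorem \ref{thm:gauss}, and Part V combines the two. Throughout, $n$ is large.

\subsection{Part I: Nodal Count of an Arbitrary State}
Let $p,q>0$, and set $a=\log\frac1{1-q}$, $b=\log\frac1{1-p}$, and $\Lambda=\log n-\log\log n$. Thus $p<q$ exactly when $b<a$.

\begin{proposition}\label{prop:states}
With probability at least $1-n^{-D}$, the following holds for all states $\eps$. If $p\ge q$ or $\beta(\eps)\ge1-\log^{-2}n$, then \eqref{eq:count} holds with $\theta=a$. If $p<q$ and $\beta(\eps)\le\log^{-2}n$, then \eqref{eq:count} holds with $\theta=(a+b)/2$.
\end{proposition}

\begin{proof}
Fix signs on a set of $j=j_1+j_2$ vertices, of which $j_1$ are positive. The set contains no frustrated edge with probability $\exp(-w+aj/2)$, where
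\[
w=w(j_1,j_2)=\frac a2(j_1^2+j_2^2)+bj_1j_2=\frac{a+b}4j^2+\frac{a-b}4(j_1-j_2)^2 .
\]

\emph{Lower bound.} There are at most $(2en/j)^j$ signed sets of size $j$. If $w/j>\Lambda+C$, then $j\ge c\log n$ for a constant $c=c(p,q)>0$. The expected number of such sets with no frustrated edge is at most
\[
\sum_{j\ge c\log n}\big(2e^{1+a/2-C}/c\big)^j,
\]
which is below $n^{-D}/2$ for a large constant $C$. So we may assume that every nodal subgraph of every state has $w/j\le\Lambda+C$. Summing over the parts of a nodal decomposition gives
\[
(\Lambda+C)\,\NN(\eps)\ge\frac{a+b}4n+\frac{a-b}4\sum\frac{(j_1-j_2)^2}{j}.
\]
The last sum is at most $n$, and at least $\beta(\eps)^2n$ by Cauchy--Schwarz. In each case the right side is at least $\frac{\theta n}2(1-O(\log^{-2}n))$, as required.

\emph{Large nodal subgraphs.} Fix signs on a set $U$ with $|U|\ge n/\log^2n$. Assume either that they are constant, and put $\theta=a$, or that $b<a$ and they are equally divided, and put $\theta=(a+b)/2$. Let $k$ be the largest even integer with
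\[
k\le\tfrac2\theta\big(\log|U|-\log\log n-C\big).
\]
We show that, for a large constant $C$, the set $U$ contains a nodal subgraph on $k$ vertices whose signs are again constant or equally divided, respectively.

Choose disjoint sets $U_1,\dots,U_k\subset U$ of size $m=\lfloor|U|/k\rfloor$, each of constant sign, with half of them positive in the second case. For each pair of vertices in $U$, use two independent Bernoulli variables. The first equals $1$ when the pair is not a frustrated edge, and both equal $1$ when it is a satisfied edge. The second equals $1$ with probability at least $\pi=\min\{p,q\}$.

Let $X$ count the tuples $(v_1,\dots,v_k)\in U_1\times\dots\times U_k$ that span no frustrated edge and in which each $\{v_i,v_{i+1}\}$ is a satisfied edge. Janson's inequality \cite[Theorem 2.14]{JLR} gives $\Pr(X=0)\le\exp(-(\E X)^2/(2\bar\Delta))$. Here $\bar\Delta$ is the sum of the joint probabilities over ordered pairs of tuples that share a variable, equal tuples included. Grouping these by the set $J$ of positions at which they agree,
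\[
\frac{\bar\Delta}{(\E X)^2}\le\sum_{J\subset[k],\,|J|\ge2}e^{\phi(j_1,j_2)},\qquad\phi=w-j\log(\pi m),
\]
where $j_1$ and $j_2$ count the positive and negative sets $U_i$ with $i\in J$.

For a constant $j_0$, the sets with $|J|<j_0$ contribute $n^{-2+o(1)}$. On the interval or polygon of the remaining values of $(j_1,j_2)$, the function $\phi$ is convex; in the second case this uses $b<a$. At a vertex with $j=j_0$ we have $\phi\le-(j_0-o(1))\log n$. The other vertices are $(k,0)$ in the first case, and $(k/2,0)$, $(0,k/2)$, $(k/2,k/2)$ in the second. At these, $w/j\le\theta k/2\le\log(\pi m)-C+O(1)$, so $\phi\le-(C-O(1))k/2$.

There are at most $2^k=n^{O(1)}$ sets $J$. For large $j_0$ and $C$, the whole sum is therefore at most $n^{-2+o(1)}$. Hence $\Pr(X=0)\le\exp(-n^{2-o(1)})$, and a union bound covers all of the at most $3^n$ signed sets $U$.

\emph{Upper bound.} For $\theta=a$, start from the two sign classes of $\eps$. For $\theta=(a+b)/2$, start from one equally divided set, discarding at most $n/\log^2n$ vertices. From each starting set, remove nodal subgraphs as above until fewer than $n/\log^2n$ vertices remain. All discarded and remaining vertices become singletons.

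Charge $1/k$ to each vertex of a removed subgraph of size $k$. If the vertices of a starting set are listed in order of removal, the $v$th from the end is charged at most
\[
\frac\theta{2\Lambda}\Big(1+O\Big(\frac{1+\log(n/v)}{\log n}\Big)\Big).
\]
Since $\sum_{v\le n}\log(n/v)\le n$, the number of parts is at most $\frac{\theta n}{2\Lambda}(1+O(1/\log n))$.
\end{proof}

\subsection{Part II: Delocalization}
In Parts II--IV, $p\ne q$. Let $\varsigma^2$ be the variance of an off-diagonal entry, and let $e=\one/\sqrt n$. The eigenvectors of $A$ are those of
\[
\widehat A=W+\rho\,ee^T,\qquad\text{where}\quad W=\frac{A-\E A}{\varsigma\sqrt n},\quad\rho=\frac{(p-q)\sqrt n}{\varsigma}.
\]
Set $\delta=n^{-1/200}$. For $x\in\R^n$, write $\bar x$ for the mean of its entries, $|x|_1=\|x\|_1/n$, and $|x|_2=\|x\|_2/\sqrt n$.

We use two facts, each valid with probability $1-n^{-\omega(1)}$. The first is that $\|W\|\le3$ \cite{FK}. The second is the isotropic local semicircle law \cite{KY}; see \cite{AEK} for a version that allows a zero diagonal. For fixed $\epsilon>0$, a point $z$ with $|\operatorname{Re}z|\le3$ and $\operatorname{Im}z=n^{-1+\epsilon}$, and deterministic unit vectors $v,w$, it gives
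\begin{equation}\label{eq:iso}
\langle v,(W-z)^{-1}w\rangle=m(z)\langle v,w\rangle+o(1).
\end{equation}
The error and the probability are uniform in $z,v,w$. The function $m$ is the Stieltjes transform of the semicircle law, and $|m(z)|$ is bounded above and away from zero.

\begin{lemma}\label{lem:deloc}
With probability $1-n^{-\omega(1)}$, the eigenvalue of $A$ of largest modulus is simple, has the sign of $p-q$, and has a unit eigenvector within $O(n^{-1/2})$ of $e$. Moreover, every eigenvector $x$ of another eigenvalue, with $|x|_2=1$, satisfies $Wx=\lambda x+t\one$ for some $\lambda,t$, and
\begin{equation}\label{eq:deloc}
|x|_2=1,\qquad\|x\|_\infty\le\delta^{-1},\qquad|\bar x|\le n^{-1/3},\qquad|\lambda|\le3,\qquad|t|\le6.
\end{equation}
\end{lemma}

\begin{proof}
By interlacing, $\widehat A$ has one eigenvalue $\rho+O(1)$, and the others lie in $[-3,3]$. Projecting the eigenvalue equation onto $e^\perp$ gives the first assertion. For another eigenpair $(\lambda,x)$ of $\widehat A$, we have $Wx=\lambda x+t\one$ with $t=-\rho\bar x$. So $|t|\le6$ and $\bar x=O(n^{-1/2})$.

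Let $\eta=n^{-1+1/200}$, and apply \eqref{eq:iso} at $O(n)$ points $z$ with $\operatorname{Im}z=\eta$, whose real parts are $\eta$-dense in $[-3,3]$. With $R=(W-z)^{-1}$,
\[
(\widehat A-z)^{-1}_{ii}=R_{ii}-\frac{\langle e_i,Re\rangle^2}{\rho^{-1}+\langle e,Re\rangle}=O(1).
\]
If $|\operatorname{Re}z-\lambda|\le\eta$, the spectral theorem gives $x(i)^2/n\le2\eta\operatorname{Im}(\widehat A-z)^{-1}_{ii}$. Thus $\|x\|_\infty=O(\delta^{-1/2})$.
\end{proof}

\subsection{Part III: The Gaussian Ensemble}
Define
\[
\dd(x)=\int_\R\big|\tfrac1n\#\{i:x(i)\le s\}-\Pr(g\le s)\big|\,ds .
\]
This is the Wasserstein distance from the empirical distribution of $x$ to the Gaussian, so $|\dd(x)-\dd(x')|\le|x-x'|_2$. Let $\mathcal X$ be the set of triples $(x,\lambda,t)$ that satisfy \eqref{eq:deloc} and $\dd(x)\ge\delta$. For a symmetric matrix $H$, put
\[
\mathcal R(H)=\min_{(x,\lambda,t)\in\mathcal X}|Hx-\lambda x-t\one|_1 .
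\]
Our aim is to show that $\mathcal R(W)>0$. Let $W^G$ be a GOE matrix whose off-diagonal entries have variance $1/n$.

\begin{lemma}\label{lem:goe}
With probability $1-o(1)$, we have $\mathcal R(W^G)\ge\delta^{17}$.
\end{lemma}

\begin{proof}
Let $s=\lceil\delta^{12}n\rceil$ and $\ell=\lceil\delta^{5/2}n\rceil$. For $S\subset[n]$ with $|S|=s$, let $V_S$ consist of the vectors that vanish on $S$ and are orthogonal to $\one$. Let $P_S$ be the projection onto $V_S$, and $W_S$ the compression of $W^G$ to $V_S$. We call the span of $\ell$ consecutive eigenvectors of $W_S$ a \emph{window}. By orthogonal invariance, each window is a uniformly distributed subspace of $V_S$.

A uniform vector in $\{x\in V_S:|x|_2=1\}$ can be written $x=P_S\mathbf g/|P_S\mathbf g|_2$, with $\mathbf g$ a standard Gaussian vector. We have $\E|x-\mathbf g|_2=O(\delta^6)$ and $\E\,\dd(\mathbf g)=O(n^{-1/2})$. Concentration on the sphere therefore gives $\Pr(\dd(x)>\delta/4)\le2e^{-c\delta^2n}$.

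The sphere of a window has a $\delta/4$-net of at most $(12/\delta)^\ell$ points, and there are at most $n^{s+1}$ windows. As $(s+\ell)\log n=o(\delta^2n)$, with probability $1-o(1)$,
\begin{equation}\label{eq:window}
\dd(x)\le\delta/2\quad\text{for every $x$ in every window with }|x|_2=1 .
\end{equation}
Also, with probability $1-o(1)$, we have $\|W^G\|\le3$, and every interval of length $2\delta^3$ contains $O(\delta^3n)$ eigenvalues of $W^G$ \cite{EYY}. By interlacing, such an interval contains at most $\ell$ eigenvalues of any $W_S$.

On these events, suppose that $(x,\lambda,t)\in\mathcal X$ and that $y=W^Gx-\lambda x-t\one$ has $|y|_1<\delta^{17}$. Let $S$ index the $s$ entries of $y$ of largest modulus. The other entries are at most $\delta^5$ in modulus, so $|P_Sy|_2\le\delta^5$. The bounds on $\|x\|_\infty$ and $\bar x$ give $|x-P_Sx|_2=O(\delta^5)$. Hence
\[
(W_S-\lambda)P_Sx=P_Sy-P_SW^G(x-P_Sx)
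\]
has $|\cdot|_2$-norm $O(\delta^5)$. It follows that $x$ is within $O(\delta^2)$ of the span of the eigenvectors of $W_S$ with eigenvalues in $[\lambda-\delta^3,\lambda+\delta^3]$. This span lies in a window. By \eqref{eq:window}, $\dd(x)\le\delta/2+O(\delta^2)$, a contradiction.
\end{proof}

\subsection{Part IV: Comparison}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $h=\delta^{18}$ and $B=h^{-1}\log n$. Choose a set $\mathcal N\subset\mathcal X$ that is $h$-dense for the metric $|x-x'|_2+|\lambda-\lambda'|+|t-t'|$ and has $\log|\mathcal N|=O(n\log n)$. Writing $y=Hx-\lambda x-t\one$, define
\[
\Psi(H)=-\frac1{Bn}\log\sum_{(x,\lambda,t)\in\mathcal N}\exp\Big(-B\sum_{i=1}^n\sqrt{y(i)^2+h^2}\Big).
\]
Then
\begin{equation}\label{eq:soft}
|\Psi(H)-\mathcal R(H)|=O(h)(1+\|H\|),
\end{equation}
so $\E\Psi(W^G)\ge\delta^{17}/2-O(h)$ by Lemma \ref{lem:goe}. Deleting the diagonal of $W^G$ changes each $|y|_1$ by at most $(\frac1n\sum_i(W^G_{ii})^2)^{1/2}$, and hence changes $\E\Psi$ by $O(n^{-1/2})$.

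Now differentiate in one variable $\sqrt nH_{ij}$, with $i<j$. Only $y(i)$ and $y(j)$ depend on it, linearly and with slope at most $(\delta\sqrt n)^{-1}$. For $r=1,2,3$, the $r$th derivative of $\sqrt{y^2+h^2}$ is $O(h^{1-r})$. Since $B\ge h^{-1}$, the $r$th derivative of each exponent is $O((B/(\delta\sqrt n))^r)$. Therefore, uniformly in $H$,
\[
|\partial\Psi|=O(\delta^{-1}n^{-3/2}),\qquad|\partial^3\Psi|=O(B^2\delta^{-3}n^{-5/2}).
\]

The off-diagonal entries of $\sqrt nW$ and $\sqrt nW^G$ have the same first two moments and bounded third absolute moments. Exchanging them one at a time and using Taylor's theorem changes $\E\Psi$ by $O(B^2\delta^{-3}n^{-1/2})=O(\delta^{61}\log^2n)$ in total. Thus $\E\Psi(W)\ge\delta^{17}/3$.

The entries of $\sqrt nW$ are bounded. By the bound on $\partial\Psi$ and the bounded differences inequality,
\[
\Pr\big(\Psi(W)<\delta^{17}/4\big)\le\exp(-c\,\delta^{36}n).
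\]
By \eqref{eq:soft}, $\mathcal R(W)>0$ with probability $1-n^{-\omega(1)}$. Lemma \ref{lem:deloc} then shows that $\dd(\sqrt n\pphi)<\delta$ for every eigenvector $\pphi$ in the theorem. Finally, the Gaussian density is less than $1/2$, so a gap of $u$ between the two distribution functions at any point forces $\dd\ge u^2$. Hence every such gap is at most $\delta^{1/2}=n^{-1/400}$.
\end{proof}

\subsection{Part V: Counting Domains}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Apply Proposition \ref{prop:states} with $D+1$ in place of $D$. If $p\ge q$, nothing more is needed. Suppose $p<q$. By Lemma \ref{lem:deloc}, the least eigenvalue is simple and has a unit eigenvector within $O(n^{-1/2})$ of $e$. All but $O(1)$ entries of this vector are positive, so each of its signings has $\beta(\eps)=1-O(1/n)$. By Theorem \ref{thm:gauss}, an eigenvector of any other eigenvalue has at least $(\frac12-n^{-1/400})n$ entries of each strict sign, so each of its signings has $\beta(\eps)\le2n^{-1/400}$. In both cases Proposition \ref{prop:states} gives \eqref{eq:count}.
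\end{proof}

\end{document}
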